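\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\CC}{\mathbb C}
\newcommand{\cq}{\mathcal Q}

\begin{document}

\title{\bf Covariant Actions for All Continuous Spin Representations of the Poincar\'e and Super-Poincar\'e Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a local, Lorentz covariant and gauge invariant free action for every massless continuous spin representation in $d\ge4$ dimensions. The representation of the short little group $SO(d-3)$ is arbitrary, and may be spinorial or self-dual. The action is built from an ordinary massless gauge theory in $d-1$ dimensions, and it propagates exactly the required states, with positive norm. For every continuous spin supermultiplet, with any number of supersymmetries, we prove that the sum of these actions is invariant under supercharges which are differential operators and close on shell. In eleven dimensions this yields an action for the multiplet of Brink, Khan, Ramond and Xiong.
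\end{abstract}

\section{Introduction}
A unitary representation of the Poincar\'e group lists the states of a particle, but does not say whether they can be obtained from a covariant action. For Wigner's continuous spin representations (CSRs)~\cite{WIGNER} this question has been answered only in part. Brink, Khan, Ramond and Xiong~\cite{BKRX} constructed them in light-cone form in $d$ dimensions. They found one for each scale $\Xi>0$ and each irreducible representation $\sigma$ of the short little group $SO(d-3)$. They also assembled them into supermultiplets, and noticed that the basic one in eleven dimensions carries the labels of type IIA supergravity.

A covariant action for trivial $\sigma$ was found by Schuster and Toro~\cite{ST}, in a form related to Segal's higher-spin action~\cite{SEGAL}. The spinor case followed~\cite{BNS}, as did formulations with tensor fields in any dimension~\cite{METSAEV} and BRST formulations~\cite{BRST}. Khabarov and Zinoviev~\cite{KZ} reached the $\sigma$ whose Young diagram has one row, and six-dimensional bosons were treated in~\cite{SIX}. For general diagrams there are covariant field equations~\cite{BM,AG,ACG}, and mixed-symmetry continuous spin fields have been given light-cone actions~\cite{LC}, but we know of no covariant action.

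Less is known with supersymmetry. Actions exist in three dimensions~\cite{ZINOVIEV} and for $\mathcal N=1$ in four~\cite{BKSZ,NAJ,BFIK}. Extended supersymmetry and six dimensions were left as problems in~\cite{BFIK,SIX}. Boffo and Cederwall~\cite{BC} have recently quantized continuous spin superparticles in up to ten dimensions, without constructing a field theory.

Here we treat all $\sigma$ and all supermultiplets, for every $d\ge4$. The actions are explicit, of second order in space-time derivatives for bosons and of first order for fermions. The supersymmetry transformations are given in closed form for the simplest multiplets, and proved to exist for all the others.

\section{Actions for the Poincar\'e Algebra}
We use the metric $g=(-,+,\dots,+)$ and $p_\mu=-i\partial/\partial x^\mu$. Orthogonal groups stand for their double covers. The little group of a null momentum is generated by transverse rotations $S^{ij}$ and by the light-cone translations $T^i$, whose exponentials are the null rotations. In the CSR $(\Xi,\sigma)$ it acts on square integrable sections $f(\xi)$ of the bundle with fibre $\sigma$ over the transverse unit sphere $S^{d-3}$, with
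\be\label{csr}
T^i\,f(\xi)~=~\Xi\,\xi^i\,f(\xi)\ .
\ee
The covariant form of $\xi$ is Wigner's auxiliary vector $\eta$, with $\eta^2=1$ and $\eta\cdot p=0$. The momentum then lies in the hyperplane orthogonal to $\eta$. This is a Minkowski space of dimension $d-1$, whose ordinary massless particles are classified by $SO(d-3)$. We shall place a massless gauge field on each such hyperplane, and couple neighbouring hyperplanes.

\subsection{Massless Fields in One Dimension Less}
Let $k^m$ be a momentum in $d-1$ dimensions. The free scalar and spinor can be written with one Grassmann variable $c$, in terms of a BRST operator $\omega$ and the numerator $b$ of the propagator:
\be\label{low}
\omega=c\,k^2\ ,\quad b=\partial_c\ ;\qquad\qquad
\omega=c\,\kappa\ ,\quad b=-\kappa\,\partial_c\ .
\ee
Here $\kappa=\gamma_mk^m$ and $\{\gamma_m,\gamma_n\}=-2g_{mn}$. The $\gamma$ matrices commute with all ghosts. They are hermitian for the Dirac form, whose sign we fix by $-\bar\psi\kappa\psi\ge0$ on the forward cone.

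In general we need the following data, which we call a {\it seed}. There is a finite-dimensional representation $C=\oplus\, C^i$ of $SO(d-2,1)$, graded by ghost number. It has a non-degenerate invariant hermitian form $\la\ ,\ \ra$, antilinear on the left, which pairs $C^i$ with $C^{1-i}$. On it act covariant matrices $\omega$, $b$, $e$, polynomial in $k$, of ghost numbers $1,-1,-3$. There is also a constant invariant matrix $N$ of ghost number zero, diagonalizable with eigenvalues in $\frac12\mathbb Z$. For real $k$, $\omega$ and $b$ are hermitian, $N$ is antihermitian, and
\be\label{seed1}
\omega^2=0\ ,\qquad \{\omega,b\}=k^2\ ,\qquad b^2=\{\omega,e\}\ ,
\ee
\be\label{seed2}
k\cdot\partial_k\,\omega=[N,\omega]\ ,\qquad k\cdot\partial_k\,b=[N,b]+2b\ .
\ee
Finally, for null $k\ne0$ the cohomology of $\omega$ consists of two spaces $\mathcal H^0$ and $\mathcal H^1$, the map $b:\mathcal H^1\to\mathcal H^0$ is invertible, and $\la j,bj\ra$ is positive definite on $\mathcal H^1$ when $k^0>0$. Null rotations are unipotent and preserve this form, so they act trivially on the cohomology. The representation of $SO(d-3)$ on $\mathcal H^0\simeq\mathcal H^1$ is the spin of the seed.

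Massless fields of any spin are well known in BRST form~\cite{SZ,AGT,ACG}. We adapt that construction and verify the above properties. Let $r=\lfloor(d-3)/2\rfloor$. For $I=1,\dots,r$ introduce commuting vectors $a_I^m$, and Grassmann variables $\zeta_I,\beta_I$ of ghost numbers $1,-1$; $c$ has ghost number one. The form on polynomials in these variables is fixed by $\la1,c\ra=1$ and
$$
a^\dagger=\partial_a\ ,\quad \zeta^\dagger=\partial_\beta\ ,\quad \beta^\dagger=\partial_\zeta\ ,\quad c^\dagger=c\ ,\quad \partial_c^\dagger=\partial_c\ .
$$
For fermions the polynomials are spinor valued, and when $d-1$ is even we fix the product of the chirality with $(-1)^{c\partial_c}$. The hermitian operators
$$
\omega_0=\sum_I\left(k\cdot a_I\,\partial_{\beta_I}+\zeta_I\,k\cdot\partial_{a_I}\right),\qquad
R=\sum_I\zeta_I\partial_{\beta_I}\ ,\qquad \Gamma=c+R\,\partial_c
$$
obey $\omega_0^2=k^2R$, $\Gamma^2=R$ and $[R,\omega_0]=\{\Gamma,\omega_0\}=0$. With gh the ghost number, Eqs.~(\ref{seed1}) and (\ref{seed2}) therefore hold with $e=0$ for
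\be\label{big}
\begin{array}{llll}
\text{bosons:}&\omega=\omega_0+c\,k^2-R\,\partial_c\ ,&b=\partial_c\ ,&N=\text{gh}+c\,\partial_c-1\ ,\\[3pt]
\text{fermions:}&\omega=\omega_0+\Gamma\kappa\ ,&b=-\kappa\,\partial_c\ ,&N=\text{gh}-\frac12\ .
\end{array}
\ee

For null $k$, choose a null $\bar k$ with $k\cdot\bar k=1$, and set
$$
\bar\omega_0=\sum_I\left(\beta_I\,\bar k\cdot\partial_{a_I}+\bar k\cdot a_I\,\partial_{\zeta_I}\right).
$$
The hermitian operator $\ell=\{\omega_0,\bar\omega_0\}$ counts the variables $k\cdot a$, $\bar k\cdot a$, $\beta$, $\zeta$, and commutes with $\omega$ and $\bar\omega_0$. Now $\{\omega,\bar\omega_0\}$ differs from $\ell$ by a nilpotent term proportional to $\partial_c$. It is thus invertible for $\ell>0$, where there can be no cohomology. For $\ell=0$, Eq.~(\ref{big}) reduces to Eq.~(\ref{low}). The cohomology is that of the scalar or spinor, times the positive definite Fock space of the transverse $a_I$.

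To select one spin, we use
$$
E_{IJ}=a_I\cdot\partial_{a_J}+\beta_I\partial_{\beta_J}+\zeta_I\partial_{\zeta_J}\ ,
$$
$$
\tau_{IJ}=\partial_{a_I}\cdot\partial_{a_J}+\partial_{\zeta_I}\partial_{\beta_J}+\partial_{\zeta_J}\partial_{\beta_I}\ ,\qquad
\tau_I=\gamma\cdot\partial_{a_I}+[\Gamma,\partial_{\zeta_I}]\ .
$$
The first two commute with $\omega$ and $b$. The third, used for fermions, obeys
\be\label{gtrace}
\tau_I\,\omega=\omega'\tau_I\ ,\qquad \tau_I\,b-b'\tau_I=2(\omega'z_I-z_I\,\omega)\ ,\qquad z_I=\partial_{\zeta_I}\partial_c\ ,
\ee
where a prime means $\kappa\to-\kappa$. Fix a Young diagram $\lambda=(\lambda_1,\dots,\lambda_r)$ and restrict to the finite-dimensional space $E_{II}=\lambda_I$. On it the hermitian matrix
$$
A=\sum_{I<J}E_{IJ}^\dagger E_{IJ}+\sum_{I,J}\tau_{IJ}^\dagger\tau_{IJ}\qquad\text{or}\qquad
A=\sum_{I<J}E_{IJ}^\dagger E_{IJ}-\sum_I\tau_I^\dagger\tau_I\ ,
$$
for bosons or fermions respectively, commutes with $\omega$ and $N$. Let $C$ be its generalized kernel, that is, the kernel of a high power of $A$. The spectral projector $\Pi$ onto $C$ is a real polynomial in $A$, so the form is non-degenerate on $C$.

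We replace $b$ by $\Pi b\Pi$, and only the last of Eqs.~(\ref{seed1}) needs checking. For bosons $\Pi$ commutes with $b$, and $e=0$. For fermions Eq.~(\ref{gtrace}) gives $[\tau_I^\dagger\tau_I,b]=2[\omega,\tau_I^\dagger z_I+z_I^\dagger\tau_I]$. Hence $[\Pi,b]=[\omega,z]$ for a constant matrix $z$, and we can take $e=-\Pi z(1-\Pi)b\Pi$.

On the cohomology, $A$ acts by the same formula with transverse variables only. Each of its terms is then non-negative; the minus sign for fermions is needed because the transverse $\gamma$ matrices are antihermitian for $-\bar\psi\kappa\psi$. The cohomology of $C$ is therefore the common kernel of these terms. It consists of the traceless tensors, or $\gamma$-traceless tensor-spinors, of symmetry $\lambda$.

This gives a seed for every irreducible $\sigma$, with one exception. For bosons with $d-3=2r$ and $\lambda_r>0$, the spin of the seed is the sum of a self-dual and an anti-self-dual representation. We separate these in Section~\ref{odd}.

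\subsection{Continuous Spin Actions}
Let $X$ be the hyperboloid $\eta^2=1$. Its tangent space at $\eta$ is the hyperplane orthogonal to $\eta$, so $C$ defines a bundle over $X$, with Levi-Civita connection $\nabla$. Our fields are sections $\phi(x,\eta)$ of this bundle. By a {\it local operator} we mean a differential operator in $\eta$ whose coefficients are polynomial in $\eta$ and $p$.

For the integral over $\eta$ we adopt the prescription of~\cite{ST,MEASURE}. The fields are holomorphic on the complex hyperboloid $X_\CC$. Sesquilinear expressions are formed for real $\eta$ and continued to $X_\CC$. The symbol $\oint$ denotes their mean over the sphere on which $\eta^0$ is imaginary and the other components are real. This mean is finite, and real for functions which are real on $X$. By Stokes' theorem it annihilates the divergence of any holomorphic vector field, so it is Lorentz invariant.

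Split the momentum into its normal and tangential parts,
$$
u=\eta\cdot p\ ,\qquad k=p-u\,\eta\ ;\qquad p^2=k^2+u^2\ ,\quad \nabla_mu=k_m\ ,\quad \nabla_mk_n=-u\,g_{mn}\ ,
$$
and insert this $k$ in the seed. On a covariant polynomial in $k$, the derivative $k\cdot\nabla$ acts as $-u\,k\cdot\partial_k$. It follows from Eq.~(\ref{seed2}) that the operator
\be
D~=~-i\Big(k\cdot\nabla+u\,N-\frac{d-1}{2}\,u\Big)
\ee
satisfies
\be\label{alg}
[D,\omega]=0\ ,\qquad [D,u]=-i\,k^2\ ,\qquad [D,b]=2i\,u\,b\ .
\ee
It is hermitian, because $\nabla\cdot k=-(d-1)u$ and $N^\dagger=-N$.

Now add two Grassmann variables $\theta,\chi$ of ghost number one, which anticommute with $\omega$, $b$ and $e$, and write
$$
\Phi=\phi_0+\theta\,\phi_1+\chi\,\phi_2+\chi\theta\,\phi_3\ .
$$
The operators $\theta,\chi,\omega,b$ are hermitian for the form
$$
\lla\Phi,\Psi\rra=i\left(\la\phi_1,\psi_2\ra-\la\phi_2,\psi_1\ra+\la\phi_3,\psi_0\ra-\la\phi_0,\psi_3\ra\right).
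$$
We set $(\Phi,\Psi)=\oint\lla\Phi,\Psi\rra$. This form is non-degenerate, since polynomial sections are dense on the sphere and a holomorphic section is determined by its values there. Define
\be\label{Omega}
\Omega_1=\omega+\theta\,u\ ,\qquad \Lambda=D+i\,\theta\,b\ ,\qquad \Omega=\Omega_1+\chi\,(\Lambda-\Xi)\ .
\ee
All three are hermitian. We have $\Omega_1^2=0$ and $[\Lambda,\Omega_1]=-i\theta k^2+i\theta\{b,\omega\}=0$, so that $\Omega^2=0$. For $\Phi$ of ghost number one, the action is
\be\label{action}
\mathcal S~=~-\int d^dx\;(\Phi,\Omega\Phi)\ .
\ee
It is real, Poincar\'e invariant, and unchanged by the gauge transformations $\delta\Phi=\Omega\Upsilon$. Its field equation is $\Omega\Phi=0$. In components,
\be\label{components}
\mathcal S=-\int d^dx\oint\Big(2\,{\rm Im}\la\phi_1,\omega\phi_2\ra+2\,{\rm Im}\la\phi_0,G\ra+\la\phi_0,b\,\phi_0\ra\Big)\ ,
\ee
where $G=(D-\Xi)\phi_1-u\,\phi_2+\omega\phi_3$, with $\phi_1,\phi_2\in C^0$, $\phi_0\in C^1$ and $\phi_3\in C^{-1}$.

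For the scalar seed, $\phi_3$ is absent and $\phi_0$ is auxiliary. Eliminating it leaves the Lagrangian $|G|^2-2\,{\rm Im}\,\bar\phi_1k^2\phi_2$. Write the two remaining fields in terms of one function $\Psi$ defined near $X$,
$$
\phi_1=\Psi\ ,\qquad \phi_2=i\Big(\eta\cdot\partial_\eta+\frac{d-1}{2}\Big)\Psi\ .
$$
Then $G=-\Delta\Psi+iu\Psi$, with $\Delta=\partial_x\cdot\partial_\eta+\Xi$. After an integration by parts the Lagrangian is $|\Delta\Psi|^2-(\eta\cdot\partial_\eta+d-2)|\partial_x\Psi|^2$. This is four times the radial integral of
$$
\delta'(\eta^2-1)\,|\partial_x\Psi|^2+\tfrac12\,\delta(\eta^2-1)\,|\Delta\Psi|^2\ .
$$
The simplest case is thus the action of Schuster and Toro, whose reduction to two fields on the hyperboloid was studied by Rivelles~\cite{RIVELLES}.

\subsection{Physical States}\label{states}
Let $H^i_p$ be the cohomology of $\Omega$ at fixed real momentum $p$. The solutions modulo gauge transformations form $H^1_p$, and the conserved sources modulo trivial ones form $H^2_p$. From Eqs.~(\ref{alg}) and (\ref{Omega}),
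$$
\hat u\equiv\{\Omega,\partial_\theta\}=u-i\chi b\ ,\qquad
\{\Omega,b\}=k^2+2iu\,\chi b+2i\,\chi\theta\,b^2\ .
$$
Since $\hat u$ commutes with $\Omega$ and $\hat u^2=u^2-2iu\chi b$, we obtain
\be\label{B}
\{\Omega,B\}=p^2\ ,\qquad B=b+\hat u\,\partial_\theta-2i\,\chi\theta\,e\ .
\ee
There is therefore no cohomology for $p^2\ne0$. There is none at $p=0$ either, where $\Lambda$ is nilpotent and $\{\Omega,\partial_\chi\}=\Lambda-\Xi$ is invertible.

Now let $p\ne0$ be null. The function $u$ has a simple zero on the hypersurface
$$
Z_p:\qquad \eta=\xi+t\,p\ ,\qquad t\in\CC\ ,
$$
where $\xi$ runs over the complexified transverse sphere. On $Z_p$ we have $k=p$, so $\omega$ has constant rank, and $\mathcal H^0,\mathcal H^1$ are vector bundles. Both $X_\CC$ and $Z_p$ are Stein manifolds. By Cartan's theorem B~\cite{HORMANDER}, an exact sequence of coherent sheaves on them gives an exact sequence of global holomorphic sections. In particular, multiplication by $u$ is injective, and its cokernel consists of the sections over $Z_p$. Taking next the cohomology of $\omega$, we find
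\be\label{H1}
H^{i+1}(\Omega_1)~=~\{\text{holomorphic sections of }\mathcal H^i\text{ over }Z_p\}\ ,\qquad i=0,1\ ,
\ee
and nothing in other degrees. The section is the class of $\phi_1$ restricted to $Z_p$.

The operator $\Lambda$ sends $\phi_1$ to $D\phi_1+ib\phi_0$. The second term does not contribute if $\phi_0$ is $\omega$-exact on $Z_p$. In ghost number two this is automatic, since $\phi_0\in C^2$ is closed. In ghost number one, every class has a representative $(b+u\partial_\theta)J$ with $J$ closed of ghost number two, and its component $\phi_0=bj_0+uj_1$ is again exact on $Z_p$. So $\Lambda$ acts as $-ik\cdot\nabla$. The lines of constant $\xi$ are null geodesics, and if we identify the fibres along them by parallel transport,
\be\label{dt}
\Lambda~=~-i\,\partial_t\ .
\ee

Parallel transport along such a line is effected by the null rotation with parameter $t\xi$. A null rotation whose parameter is orthogonal to $\xi$ fixes $\eta$, and acts trivially on $\mathcal H^i$. Hence the null rotation with parameter $y^i$ simply shifts $t$ by $y\cdot\xi$, and
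\be\label{T}
T^i~=~-i\,\xi^i\,\partial_t\ .
\ee

Finally, $\Lambda-\Xi$ is onto on the spaces (\ref{H1}), by integration in $t$. The cohomology of $\Omega$ is therefore its kernel:
\be\label{H}
H^1_p~\simeq~H^2_p~\simeq~\{\,e^{i\Xi t}f(\xi)\,\}\ ,
\ee
and all other $H^i_p$ vanish. The map $B:H^2_p\to H^1_p$ acts on $f$ as $-b$, and is invertible. Here $f$ is any holomorphic section of the bundle whose fibre is the spin of the seed. Such sections include all the spherical harmonics, so they are dense among square integrable sections on $S^{d-3}$. On them Eq.~(\ref{T}) becomes Eq.~(\ref{csr}).

\subsubsection{Odd Dimensions}\label{odd}
There remain the bosonic seeds of spin $\sigma\oplus\tilde\sigma$, where the highest weights are $(\lambda_1,\dots,\pm\lambda_r)$ and $d=2r+3$. We separate the two with the Pauli-Lubanski zero-form
$$
W=\epsilon^{\mu_0\mu_1\cdots\mu_{d-1}}\,p_{\mu_0}M_{\mu_1\mu_2}\cdots M_{\mu_{d-2}\mu_{d-1}}\ .
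$$
The $x$-dependent parts of the Lorentz generators drop out. Thus $W$ is a hermitian local operator, linear in $p$, which commutes with $\omega$, $b$, $u$ and $N$. It is also of first order in $\eta$-derivatives. To see this, regard tensors on $X$ as tensors of Minkowski space. Then $M_{\mu\nu}$ is a constant matrix plus $L_{\mu\nu}=-i(\eta_\mu\partial_\nu-\eta_\nu\partial_\mu)$, with $\partial=\partial/\partial\eta$, and $L_{[\mu\nu}L_{\rho\lambda]}=0$.

At null momentum, $W$ is a multiple of $\epsilon_{ij_1\cdots j_{2r}}T^iS^{j_1j_2}\cdots S^{j_{2r-1}j_{2r}}$~\cite{BKRX}. By Eq.~(\ref{T}), it acts on the spaces (\ref{H1}) as $-i\partial_t$ times the Pfaffian Casimir of the short little group. That Casimir is proportional to $\pm\prod_I(\lambda_I+r-I)$, which does not vanish. Hence $W=w\Lambda$ on $\sigma$ and $W=-w\Lambda$ on $\tilde\sigma$, for a real constant $w\ne0$.

For these seeds we make in Eq.~(\ref{Omega}) the replacement
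\be\label{chiral}
\Lambda~\longrightarrow~\tfrac12\left(\Lambda+W/w\right).
\ee
The new $\Omega$ is still hermitian and nilpotent, and Eq.~(\ref{B}) still holds, now with $\hat u=u-\frac i2\chi b$ and $e=0$. On $\sigma$ nothing changes. On $\tilde\sigma$ the operator $\Lambda-\Xi$ becomes $-\Xi$, and leaves no cohomology. So Eq.~(\ref{H}) holds with fibre $\sigma$ alone. No action for a self-dual field in $d-1$ dimensions has been needed.

\subsection{Current Exchange}
The norm of these states is fixed by the action. Add $(J,\Phi)+(\Phi,J)$ to the Lagrangian, where $J$ has ghost number two and $\Omega J=0$. By Eq.~(\ref{B}), the field equation is solved by $\Phi=BJ/p^2$, and the exchange amplitude is $(J,BJ)/p^2$. We need its numerator on the cone.

Let $p$ be null, and let $\Phi$ and $J$ be closed, of ghost numbers one and two. Write the derivative part of $\Lambda$ as $-iv^m\nabla_m$, so that $v^m=k^m$ except in the case (\ref{chiral}). Where $u\ne0$, we have $J=\Omega Y$ with $Y=\hat u^{-1}\partial_\theta J$, and $\chi Y=\chi j_1/u$. As $\Omega$ is hermitian and of first order in $\eta$,
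\be\label{div}
\lla\Phi,J\rra=-i\nabla_m\lla\Phi,\chi v^mY\rra=\nabla_m\Big(\frac{F^m}{u}\Big)\ ,\qquad F^m=\la\phi_1,v^mj_1\ra\ .
\ee
The left side is holomorphic, but the pole prevents its mean from vanishing.

On $Z_p$, both $\phi_1$ and $j_1$ are $\omega$-closed. The matrix $v^m$ commutes with $\omega$, and by Eq.~(\ref{dt}) it acts on the class of $j_1$ as $k^m$. So on $Z_p$ we have $F^m=k^m\la\phi_1,j_1\ra$, and this product does not depend on $t$ by Eq.~(\ref{H}).

Now average Eq.~(\ref{div}) over the transverse rotations, which does not change its mean. After averaging, $F^m=F_0k^m+uF'^m$, where $F'^m$ is holomorphic and $F_0$ is the constant $\int d\xi\,\la\phi_1,j_1\ra$. Here $d\xi$ is the normalized measure on $S^{d-3}$. The term $F'^m$ drops out by Stokes' theorem. Since $k^2=-u^2$, we have $\nabla_m(k^m/u)=-(d-2)$, and so $(\Phi,J)=-(d-2)F_0$.

Choose $\Phi=BJ'$, for which $\phi_1=-bj'_1$, and take the complex conjugate. The result is
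\be\label{norm}
(J,BJ')~=~(d-2)\int_{S^{d-3}}d\xi\;\la j_1,b\,j_1'\ra\ .
\ee
For $p^0>0$ this is the positive scalar product of the CSR.

Every state is emitted by a source which is also conserved off the cone. Indeed, extend a solution $\Phi$ to nearby null momenta by Lorentz transformations, then smoothly off the cone, and put $J=\Omega\Phi/p^2$. On the cone $B\Phi$ is closed and $H^0_p=0$, so $B\Phi=\Omega U+p^2U'$ with $U,U'$ smooth. Eq.~(\ref{B}) then gives $BJ=\Phi-\Omega U'$.

We have proved our first result. {\it For all $d\ge4$, $\Xi>0$ and irreducible $\sigma$, the positive energy solutions of the action (\ref{action}), modulo gauge transformations, complete to exactly one copy of the CSR $(\Xi,\sigma)$. The exchange amplitude has only a simple pole at $p^2=0$, and its residue is the scalar product of that representation.}

The fields are complex, and the negative energy solutions describe the antiparticles. For them Eq.~(\ref{norm}) is positive for tensors and negative for tensor-spinors, as for the Klein-Gordon and Dirac fields. The usual statistics therefore apply.

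\section{Actions for the Super-Poincar\'e Algebra}
\subsection{Super-Charges on the Mass Shell}
Let the supercharges $Q(\epsilon)$ be linear in a real spinor $\epsilon$, which is reducible for extended supersymmetry, and obey
\be\label{susy}
\{Q(\epsilon),Q(\epsilon')\}~=~2\,p_\mu\Sigma^\mu(\epsilon,\epsilon')\ ,
\ee
where $\Sigma^\mu$ is the usual vector bilinear. On the forward cone the right side is a non-negative form, and the supercharges in its kernel vanish. Null rotations act on the remaining ones by unipotent orthogonal matrices, that is, trivially. The supercharges thus commute with $T^i$, as found in~\cite{BKRX}, and act at fixed $\xi$.

A continuous spin supermultiplet is accordingly given by $\Xi$ and a finite-dimensional unitary representation $V$ of $SO(d-3)$, carrying covariant hermitian matrices $q(\epsilon)$ which obey Eq.~(\ref{susy}). (See~\cite{CCTV} for the general theory of such induced representations.) For its action we take the sum of the actions (\ref{action}) over the irreducible components of $V$. From now on $\Omega$ and $B$ denote the direct sums.

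The matrices $q(\epsilon)$ are given at one value of $(p,\eta)$. The complex Lorentz group acts transitively on the complex variety
$$
Z=\{(p,\eta):\ p\ne0\ ,\ p^2=0\ ,\ p\cdot\eta=0\ ,\ \eta^2=1\}\ .
$$
The stabilizer of a point is generated by the short little group and by null rotations, and $q$ is covariant under both. Let $\mathcal V$ be the bundle $\mathcal H^1$ over $Z$ with the summands $\tilde\sigma$ of Section~\ref{odd} omitted, and identify its fibre unitarily with $V$. Then $q(\epsilon)$ extends by covariance to an algebraic map of $\mathcal V$ to itself. It commutes with $\partial_t$, since parallel transport is a null rotation.

We look for hermitian local operators $\cq(\epsilon)$ which commute with $\Omega$ and act on the states (\ref{H}) as $q(\epsilon)$. With the fermions anticommuting and $\varepsilon$ a real Grassmann constant, $\delta\Phi=i\varepsilon\cq(\epsilon)\Phi$ then leaves the action invariant.

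When the seed contains only scalars and spinors, $\cq$ can be written down. This covers the Wess-Zumino multiplet for $d=4$ and the hypermultiplet for $d=5,6$, each reduced to $d-1$ dimensions. Their usual transformations define polynomial matrices $q(\epsilon)$ on $C^0$, which we extend to $C^1$ by hermiticity. They commute with $\omega$, and hence with $b$, which is $k^2$ times the inverse of $\omega:C^0\to C^1$. They also obey $k\cdot\partial_kq=[N,q]+\frac12q$.

A constant spinor $\epsilon$ is not covariantly constant on $X$, and we find
$$
[\Lambda,q(\epsilon)]=-i\,q(k\cdot\nabla\epsilon)+\tfrac i2\,u\,q(\epsilon)=-i\{\Omega_1,h\}\ ,\qquad
h=\frac{q(k\cdot\nabla\epsilon)\,b}{k^2}-\tfrac12\,q(\epsilon)\,\partial_\theta\ .
$$
The first term of $h$ is a polynomial. For when $k^2=0$, the spinor $k\cdot\nabla\epsilon$ is the variation of $\epsilon$ under a null rotation fixing $k$. Its supercharge vanishes on solutions, and so on the image of $b$. The required operator is
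\be\label{explicit}
\cq(\epsilon)~=~q(\epsilon)-i\,\chi\,h\ .
\ee

\subsection{Higher Dimensions}
For a general seed there is no reason for $q$ to come from a polynomial in $k$. We now show that any obstruction is confined to $p=0$, where a non-zero $\Xi$ removes it.

Let $\mathcal O$ be the ring of polynomial functions of $p\in\CC^d$ and $\eta\in X_\CC$, and $\mathcal A$ the algebra of local operators on scalars. Let $\mathcal P$ be the space of local operators which map scalars to fields $\Phi$ of any ghost number. With $\Omega$ acting from the left, it is a finite complex of projective right $\mathcal A$-modules. Its $\mathcal A$-linear maps are exactly the local operators on $\Phi$; this is the standard description of differential operators by induced modules~\cite{SAITO}. Let $\mathcal K$ be the same complex without $\chi$, with differential $\Omega_1$.

We first compute the cohomology of $\mathcal K$. The operator $\Omega_1$ contains no $\eta$-derivatives, and $\mathcal A$ is flat over $\mathcal O$. Hence $H^i(\mathcal K)=L^i\otimes_{\mathcal O}\mathcal A$, where $L^i$ is the cohomology of $\Omega_1$ on polynomial sections, a finitely generated $\mathcal O$-module. It vanishes wherever $u\ne0$ or $k^2\ne0$.

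Near a point of $Z$ we can split off the acyclic part of $\omega$. What remains is a square matrix whose product with an invertible block of $b$ is $k^2$. So $\Omega_1$ is locally the Koszul complex of the two functions $k^2$ and $u$, which have independent differentials and define $Z$. Away from $p=0$, therefore, only $L^2$ survives, and it coincides with the sections of $\mathcal H^1$ on $Z$.

To deal with $p=0$, define the weight of a section as its degree in $p$ minus the eigenvalue of $N+\theta\partial_\theta$. By Eq.~(\ref{seed2}), $\Omega_1$ preserves the weight and $\Lambda$ raises it by one, also in the case (\ref{chiral}). By a theorem of Serre~\cite{SERRE}, a finitely generated graded $\mathcal O$-module agrees, in all sufficiently large weights, with its sections over $p\ne0$.

Let $\mathcal L$ denote the algebraic sections of $\mathcal H^1$ over $Z$. It follows that the $H^i(\mathcal K)$ with $i\ne2$, and the kernel and cokernel of $H^2(\mathcal K)\to\mathcal L\otimes\mathcal A$, vanish in large weights. On these spaces some power of $\Lambda$ kills any given element. Thus $\Lambda-\Xi$ is inverted on them by a terminating geometric series, and they do not contribute to the cohomology of $\mathcal P$.

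On $\mathcal L\otimes\mathcal A$, the calculation of Section~\ref{states} shows that $\Lambda$ acts as $-i\partial_t$ on $\mathcal V$, and as zero on the omitted summands, which drop out. Let $\mathcal E\subset\mathcal L\otimes\mathcal A$ be the differential operators from scalars to sections of $\mathcal V$. Composition with $\partial_t-i\Xi$ raises the order of an operator, so it is injective. We conclude that $\mathcal P$ has cohomology in ghost number three only, equal to
\be
\mathcal M~=~\mathcal E\,/\,(\partial_t-i\Xi)\,\mathcal E\ .
\ee

For a finite complex of projective modules with a single cohomology $\mathcal M$, the homotopy classes of chain maps of degree $i$ are ${\rm Ext}^i(\mathcal M,\mathcal M)$~\cite{WEIBEL}. For $i=0$ and $i=-1$ this says:
\begin{itemize}
\item[(a)] Every endomorphism of $\mathcal M$ is induced by a local operator of ghost number zero which commutes with $\Omega$. This {\it lift} is unique up to a term $\{\Omega,h\}$ with $h$ local.
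\item[(b)] Every local operator of ghost number $-1$ which anticommutes with $\Omega$ is of the form $[\Omega,h]$ with $h$ local.
\end{itemize}
We need two further facts, which relate lifts to physical states:
\begin{itemize}
\item[(c)] Let $\alpha$ be a differential operator on $\mathcal V$, acting along the $Z_p$ and commuting with $\partial_t$. It defines an endomorphism of $\mathcal M$, whose lift acts on $H^2_p$ as $\alpha$.
\item[(d)] If a lift acts as zero on $H^2_p$ for all $p$ on the forward cone, it is of the form $\{\Omega,h\}$ with $h$ local.
\end{itemize}

To prove (c), choose a light-cone frame and allow powers of $1/p^+$ in all operators. This removes $p=0$, so $\mathcal K$ itself has a single cohomology. Then $\alpha$, extended by zero to the omitted summands, lifts to an operator $\alpha_1$ commuting with $\Omega_1$. By uniqueness $[\Lambda,\alpha_1]=\{\Omega_1,h\}$, and $\alpha_1+\chi h$ commutes with $\Omega$. It induces $\alpha$ on $\mathcal M$, so it differs from any other lift by a term which is trivial on $H^2_p$ for $p^+\ne0$.

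The complex $\mathcal K$ is now exact, and hence split, above ghost number two. Every $\Omega_1$-closed $J$ of ghost number two is therefore a sum of closed elements of $\mathcal K$ applied to holomorphic functions. So $\alpha_1$ acts on its class as $\alpha$. This proves (c), also when $\alpha$ contains $1/p^+$.

To prove (d), we show that every endomorphism of $\mathcal M$ comes from such an $\alpha$ once $1/p^+$ is allowed. The coordinates $t=\eta^+/p^+$ and $\xi$ are then algebraic. We use Kashiwara's theorem~\cite{HTT}, with $p$ as a parameter. It states that a module supported on the smooth hypersurface $u=0$ is the direct image of its subspace annihilated by $u$, and in particular is generated by it. In $\mathcal M$ this subspace consists of the classes of operators with no derivative normal to $Z_p$.

Each such class has a unique representative $\sum_nt^nP_n$, where the $P_n$ are operators in $\xi$ alone. Right multiplication by $\partial_t-i\Xi$ sends $t^n$ to $-nt^{n-1}$, so its kernel consists of the $P_0$. These generate $\mathcal M$, and any endomorphism must preserve them. It also commutes with right multiplication by operators in $\xi$. Hence it is composition from the left with a differential operator $\alpha$ in $\xi$.

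Under the hypothesis of (d), statement (c) shows that $\alpha$ vanishes on the forward cone. Being algebraic in $p$, it vanishes identically. It remains to check that nothing was lost in allowing $1/p^+$, that is, that $p^+$ is injective on $\mathcal M$. Suppose that $p^+P=(\partial_t-i\Xi)P'$. The vector field $\partial_t=k\cdot\nabla$ vanishes nowhere on $Z$, so comparing highest derivatives modulo $p^+$ shows that $p^+$ divides $P'$. Then $P$ is zero in $\mathcal M$. The endomorphism thus vanishes, and (d) follows from (a).

We can now construct the supercharges. By (a) and (c), $q(\epsilon)$ has a lift $\cq_0(\epsilon)$, linear in $\epsilon$, which acts on $H^2_p$ as $q(\epsilon)$. Its Lorentz transforms are lifts as well, and span a finite-dimensional space. Averaging over the compact form of the complex Lorentz group makes $\cq_0$ covariant. In particular it then exchanges bosons and fermions.

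By Eq.~(\ref{B}), $[\cq_0,B]$ anticommutes with $\Omega$, so by (b) it is trivial on cohomology. For real $\epsilon$ and closed sources on the forward cone,
$$
(\cq_0^\dagger J,BJ')=(J,\cq_0BJ')=(J,B\cq_0J')=(\cq_0J,BJ')\ .
$$
The last step uses Eq.~(\ref{norm}) and the hermiticity of $q$. So $\cq_0^\dagger$, which also commutes with $\Omega$, acts on $H^2_p$ as $q$ too. The operator
\be
\cq(\epsilon)~=~\tfrac12\left(\cq_0(\epsilon)+\cq_0(\epsilon)^\dagger\right)
\ee
is local, covariant and hermitian, and commutes with $\Omega$. It acts as $q$ on $H^2_p$, and by (b) also on $H^1_p=BH^2_p$. Finally (d) gives
\be\label{closure}
\{\cq(\epsilon),\cq(\epsilon')\}\,\Phi~=~2\,p_\mu\Sigma^\mu(\epsilon,\epsilon')\,\Phi+\Omega(h\Phi)+h(\Omega\Phi)\ ,
\ee
with $h$ local. The last two terms are a gauge transformation and a multiple of the field equation. The same argument gives the closure of Eq.~(\ref{explicit}).

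This is our second result. {\it For every continuous spin supermultiplet in $d\ge4$ dimensions, the sum of the actions (\ref{action}) is invariant under rigid supersymmetry transformations given by covariant local operators. They close as in Eq.~(\ref{closure}), and the physical states carry exactly that supermultiplet.} We turn to some examples.

\subsubsection{(4+1)-dimensions}
The short little group is $SO(2)$, and the seeds are the massless fields of four dimensions. The multiplets of~\cite{BKRX} have the labels $M$, $M-\frac12$ (twice) and $M-1$, for any $M\in\frac12\mathbb Z$. For $M=\frac12$ the seed is the hypermultiplet, and Eq.~(\ref{explicit}) applies. Any other $M$ involves a non-zero integer label without its opposite. A four-dimensional tensor field always carries both signs, so these multiplets require the replacement (\ref{chiral}).

\subsubsection{(9+1)-dimensions}
The short little group is $SO(7)$. With sixteen supercharges the smallest multiplet is $V={\bf1}+{\bf7}+{\bf8}$, and its seed is the nine-dimensional vector multiplet. With thirty-two it is
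$$
V=({\bf1}+{\bf7}+{\bf8})\times({\bf1}+{\bf7}+{\bf8})\ .
$$
This holds for both the IIA and the IIB algebra, because the two spinors of $SO(8)$ restrict to the same spinor of $SO(7)$. The action depends only on $V$ and $\Xi$. One and the same action is therefore invariant under both algebras.

\subsubsection{(10+1)-dimensions}
The basic multiplet of~\cite{BKRX} has the $SO(8)$ content
$$
V=({\bf1}+{\bf8}_v+{\bf28}+{\bf56}_v+{\bf35}_v)+({\bf8}_s+{\bf8}_c+{\bf56}_s+{\bf56}_c)\ .
$$
Its action is a sum of nine terms of the form (\ref{components}). The five bosonic seeds have $\lambda=\emptyset$, $(1)$, $(1,1)$, $(1,1,1)$ and $(2)$. The four fermionic seeds have $\lambda=\emptyset$ and $(1)$, with both chiralities. They describe the linearized fields of type IIA supergravity. The agreement of labels noticed in~\cite{BKRX} thus extends to the action, which has eleven-dimensional Lorentz invariance and thirty-two supersymmetries. Already this smallest multiplet needs diagrams with two and three rows.

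\section{Conclusion}
We have shown how a free massless gauge theory in $d-1$ dimensions determines a continuous spin theory in $d$ dimensions. This gives a covariant action with positive norm for every CSR in $d\ge4$, and a supersymmetric action for every continuous spin supermultiplet. The scale $\Xi$ was essential twice: it removes the unwanted duality in odd dimensions, and it removes the obstruction to local supercharges.

The theories are free, their fields are complex, and supersymmetry closes only on shell. Beyond Eq.~(\ref{explicit}) we have proved that the supercharges exist, but have not written them in closed form. They may contain higher derivatives and inverse powers of $\Xi$. It would be useful to find their simplest form in eleven dimensions, and to learn whether any of the interactions of the ten-dimensional seed can be carried over.

\end{document}
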